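\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\ii}{\mathrm i}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\coloneqq}
\newcommand{\dimF}{\dim_{\mathrm F}}
\newcommand{\NC}{\mathcal N_{\C}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Fourier dimension of imaginary chaos by concentration]
{Fourier dimension of imaginary chaos\\ by Gaussian concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

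\begin{document}

\begin{abstract}
Bonnefont, Rajam\"aki and Vargas proved that imaginary Gaussian multiplicative
chaos on the circle has Fourier dimension $1-\beta^2$ for $\beta\in(0,1)$. We give
a proof of about one page. The chaos built from finitely many Fourier modes has a
deterministic modulus, which makes it a Lipschitz function of the Gaussian
coefficients. One concentration estimate then yields both bounds on the dimension,
as well as the failure of the critical Sobolev regularity.

We also recover the other results of these authors. The dimension formula extends
to covariance perturbations in $H^{1+\delta}(\T^2)$, a weaker hypothesis than
theirs. The central limit theorem and the white noise limit follow from an
integration by parts, and the latter holds for the perturbed fields too.
\end{abstract}

\maketitle

\section{Introduction}

Gaussian multiplicative chaos, which goes back to Kahane \cite{Kahane}, gives a
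meaning to the exponential of a log-correlated Gaussian field. A real parameter
produces a random measure. An imaginary parameter produces a random distribution,
whose basic theory is due to Junnila, Saksman and Webb \cite{JSW20}.

Let $X$ be the centered Gaussian field on $\T=\R/2\pi\Z$ with covariance
$-\log|e^{\ii x}-e^{\ii y}|$, and let $X^\ep=\varphi_\ep*X$ be a smooth
mollification. Fix $\beta\in(0,1)$. The imaginary chaos is
\begin{equation}\label{eq:def}
M=\mathrm M_{\ii\beta}\de\lim_{\ep\to0}M^\ep,\qquad
M^\ep\de\exp\Big(\ii\beta X^\ep+\frac{\beta^2}{2}\E\big[(X^\ep)^2\big]\Big),
\end{equation}
where the limit holds in probability in $H^s(\T)$ for all $s<-1/2$
\cite[Theorem 1.1]{JSW20}. Integrals over $\T$ are taken against the uniform
probability measure. We write $\langle u,f\rangle=\int uf$,
$e_n(\theta)=e^{\ii n\theta}$, $\widehat u(n)=\langle u,e_{-n}\rangle$ and
$\|u\|_{H^s}^2=\sum_n(1+n^2)^s|\widehat u(n)|^2$. The Fourier dimension of a
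distribution $u$ is
\[
\dimF(u)\de\sup\big\{t\in[0,1]:|\widehat u(n)|^2=O(|n|^{-t})\text{ as }|n|\to\infty\big\}.
\]
Throughout the paper,
\[
c_n\de\widehat M(n),\qquad \alpha\de\frac{1-\beta^2}{2}.
\]

For real chaos, the value of the Fourier dimension was conjectured by Garban and
Vargas \cite{GV} and established by Lin, Qiu and Tan \cite{LQT}. The imaginary
case was settled by Bonnefont, Rajam\"aki and Vargas, and our purpose is to give a
short proof of their theorem.

\begin{thm}[Fourier dimension, {\cite[Theorem 1.1]{BRV}}]\label{thm:main}
Let $\beta\in(0,1)$. With probability one, $\dimF(M)=1-\beta^2$.
\end{thm}

We know of two earlier proofs. In \cite{BRV}, the moments of $c_n$ are expanded in
Jack polynomials and the resulting sums over partitions are analyzed
asymptotically. The upper bound is taken from the regularity theory of
\cite{JSW20}. Guo \cite{Guo} treats complex parameters. He replaces $X$ by an
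auxiliary field with finite-range increments, combines vector-valued martingale
inequalities with derivative estimates, and transfers the result back to $X$. His
upper bound uses smoothed energies and a zero--one law. Finite-range
decompositions also underlie the simplified treatment of real chaos by Orsoni and
Verreault \cite{OV}, who announce that it adapts to the imaginary case.

The proof below is specific to imaginary parameters. It works directly with the
Fourier series of $X$, and its only substantial tool is the Gaussian concentration
inequality. We obtain the upper bound on the dimension from the following stronger
fact.

\begin{cor}[Critical Sobolev regularity, {\cite[Corollary 1.2]{BRV}}]\label{cor:sob}
With probability one, $M$ does not belong to $H^{-\beta^2/2}(\T)$.
\end{cor}

Next, let $g$ be a real symmetric function such that
$-\log|e^{\ii x}-e^{\ii y}|+g(x,y)$ is the covariance of a centered Gaussian field
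$X^g$. Let $M^g$ be its chaos, defined as in \eqref{eq:def}.

\begin{thm}[Robustness]\label{thm:robust}
If $g\in H^{1+\delta}(\T^2)$ for some $\delta>0$, then $\dimF(M^g)=1-\beta^2$ with
probability one.
\end{thm}

This contains both cases of \cite[Theorem 1.3]{BRV}, where $g$ is either a
function of $x-y$ in $H^{1+\delta}(\T)$ or an element of $H^{3/2+\delta}(\T^2)$.

The same approach gives the limit theorems of \cite{BRV}. Let $\NC(0,v)$ be the
rotation-invariant complex Gaussian law with second absolute moment $v$, and set
\[
\kappa\de\frac1\pi\,\Gamma(1-\beta^2)\sin\Big(\frac{\pi\beta^2}{2}\Big),\qquad
W\de\sum_{j\in\Z}\zeta_je_j,
\]
where the $\zeta_j$ are independent with law $\NC(0,\kappa)$.

\begin{thm}[Central limit theorem, {\cite[Theorem 1.4]{BRV}}]\label{thm:clt}
For each $k\ge0$, the vector $n^\alpha(c_n,\dots,c_{n+k})$ converges in law to
$(\zeta_0,\dots,\zeta_k)$ as $n\to\infty$.
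\end{thm}

\begin{thm}[White noise limit]\label{thm:noise}
Let $g$ be as in Theorem \ref{thm:robust}, let $g_\Delta(\theta)=g(\theta,\theta)$
and let $s<-1/2$. As $n\to\infty$, the distribution $n^\alpha e_nM^g$ converges in
law in $H^s(\T)$ to $e^{\beta^2g_\Delta/2}\,W$.
\end{thm}

The case $g=0$ is \cite[Theorem 1.5]{BRV}. The general case was predicted in
\cite[Remark 1.6]{BRV}.

\subsection*{Strategy.}
Let $M_K$ be the chaos of the first $K$ modes of $X$. Its modulus is a
deterministic constant of order $K^{\beta^2/2}$. A unit change in the Gaussian
coefficients of the modes between $K$ and $2K$ moves the field by at most
$K^{-1/2}$ in $L^2(\T)$. Hence $M-M_K$, tested against a unit vector of $L^2(\T)$,
has size at most $K^{\beta^2/2-1/2}=K^{-\alpha}$. Testing against $e_{-n}$, with
$K$ slightly below $|n|$, bounds the dimension from below. Testing against
$e^{-\ii\beta X_K}$, where $X_K$ is the truncated field, bounds it from above.

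Several of these ideas have precedents. The deterministic modulus is used to bound
martingale brackets in the work of Lacoin, Rhodes and Vargas on the sine-Gordon
model \cite{LRV}, and Lemma \ref{lem:high} is a discrete relative of such bounds.
Gaussian calculus was applied to imaginary chaos in \cite{AJJ}. A single cutoff
slightly below the frequency is used in \cite{OV}. Proving irregularity with
random test functions built from the field comes from \cite{JSW20}.

\subsection*{Structure of the article.}
Section \ref{sec:main} contains the entire proof of Theorem \ref{thm:main} and
Corollary \ref{cor:sob}, and uses nothing from the later sections. Theorems
\ref{thm:robust}, \ref{thm:clt} and \ref{thm:noise} are proved in Sections
\ref{sec:robust}, \ref{sec:clt} and \ref{sec:noise} respectively.

\section{The decay of $c_n$}\label{sec:main}

We write $\|\cdot\|_2$ for the norm of $L^2(\T)$ and $\|\cdot\|_{L^p}$ for the
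$L^p$ norm of a random variable. The letter $C$ denotes constants depending only
on $\beta$. Realize $X$ as the limit of
\[
X_K(\theta)\de\sum_{k=1}^K\frac{A_k\cos k\theta+B_k\sin k\theta}{\sqrt k},
\]
where the $A_k,B_k$ are independent standard Gaussians, and let
$\F_K=\sigma(A_k,B_k:k\le K)$. The field $X_K$ has covariance $Q_K(x-y)$ and
variance $h_K$, where
\[
Q_K(\theta)\de\sum_{k=1}^K\frac{\cos k\theta}{k},\qquad
h_K\de Q_K(0)\in[\log K,\,1+\log K].
\]
Set $m_K\de e^{\beta^2h_K/2}$ and $M_K\de m_Ke^{\ii\beta X_K}$. Then $(M_K)$ is a
martingale, and
\begin{equation}\label{eq:mod}
|M_K(\theta)|=m_K,\qquad K^{\beta^2/2}\le m_K\le2K^{\beta^2/2}.
\end{equation}
We use two standard facts. The first is part of the construction of the chaos:
$M_K\to M$ in probability in $H^{-1}(\T)$ \cite[Theorem 1.1 and Example
2.9]{JSW20}. The second is Gaussian concentration \cite[Theorem 5.6]{BLM}, in its
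moment form: if $\xi$ is a standard Gaussian vector in $\R^d$ and
$F:\R^d\to\C$ is $\ell$-Lipschitz, then
\begin{equation}\label{eq:conc}
\|F(\xi)-\E F(\xi)\|_{L^p}\le C\sqrt p\,\ell\qquad(p\ge2),
\end{equation}
with a universal constant.

\subsection{High and low modes}

\begin{lem}[High modes]\label{lem:high}
Let $K\ge1$ and $p\ge2$. Let $f$ be an $\F_K$-measurable smooth function on $\T$
with $\|f\|_2\le1$. Then
\[
\|\langle M-M_K,f\rangle\|_{L^p}\le C\sqrt p\,K^{-\alpha}.
\]
\end{lem}

\begin{proof}
Let $L\ge K$ and condition on $\F_L$. Then $\langle M_{2L},f\rangle$ is a function
of $\xi=(A_k,B_k)_{L<k\le2L}$, with mean $\langle M_L,f\rangle$. Replace $\xi$ by
another vector $\widetilde\xi$, and mark the resulting objects with a tilde. Since
$t\mapsto e^{\ii t}$ is $1$-Lipschitz, Cauchy--Schwarz and Parseval give
\[
|\langle M_{2L}-\widetilde M_{2L},f\rangle|
\le m_{2L}\,\|X_{2L}-\widetilde X_{2L}\|_2
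\le\frac{m_{2L}}{\sqrt{2L}}\,|\xi-\widetilde\xi|
\le2L^{-\alpha}\,|\xi-\widetilde\xi|.
\]
By \eqref{eq:conc}, $\|\langle M_{2L}-M_L,f\rangle\|_{L^p}\le C\sqrt p\,L^{-\alpha}$.
Sum over $L=K,2K,4K,\dots$ and apply Fatou's lemma.
\end{proof}

\begin{lem}[Low modes]\label{lem:low}
For $K\ge1$ and $n\in\Z$, we have $\E|\widehat{M_K}(n)|^2\le(eK)^e\,e^{-|n|/K}$.
\end{lem}

\begin{proof}
Since $\E[M_K(x)\overline{M_K(y)}]=e^{\beta^2Q_K(x-y)}$, the left-hand side is the
$n$-th Fourier coefficient of $\sum_j\beta^{2j}Q_K^j/j!$. Now $Q_K^j$ is a
trigonometric polynomial of degree $jK$, bounded by $h_K^j$. Only the terms with
$j\ge|n|/K$ contribute, so
\[
\E|\widehat{M_K}(n)|^2\le\sum_{j\ge|n|/K}\frac{h_K^j}{j!}
\le e^{-|n|/K}\sum_{j\ge0}\frac{(eh_K)^j}{j!}=e^{-|n|/K}e^{eh_K}.\qedhere
\]
\end{proof}

\subsection{Proof of the lower bound}
Fix $\ep\in(0,1)$ and put $p=2/\ep$. For $n\ne0$, let $b_n\de\widehat{M_K}(n)$
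with $K=\lceil|n|^{1-\ep}\rceil$. Lemma \ref{lem:high} with $f=e_{-n}$ gives
$\|c_n-b_n\|_{L^p}=O(|n|^{-\alpha+\ep})$. By Lemma \ref{lem:low}, $\E|b_n|^2$
decays faster than any power of $|n|$. Therefore
\[
\E\sum_{n\ne0}\Big[\big(|n|^{\alpha-2\ep}|c_n-b_n|\big)^p+|nb_n|^2\Big]<\infty.
\]
The terms of this series are thus almost surely bounded, and
$c_n=O(|n|^{-\alpha+2\ep})$. Letting $\ep\to0$ along a sequence, we get
$\dimF(M)\ge2\alpha=1-\beta^2$.

\subsection{Proof of the critical Sobolev regularity and of the upper bound}
Let $s=\beta^2/2$, so that $s+\alpha=1/2$. Put $f_K=e^{-\ii\beta X_K}$ and
$u_K=K^{-s}f_K$. By \eqref{eq:mod} and Lemma \ref{lem:high},
\[
\langle M_K,u_K\rangle=K^{-s}m_K\ge1,\qquad
\E|\langle M-M_K,u_K\rangle|^4\le CK^{-2}.
\]
The last bound is summable, so almost surely
\begin{equation}\label{eq:test}
\liminf_{K\to\infty}|\langle M,u_K\rangle|\ge1.
\end{equation}
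On the other hand, $\sum_n|\widehat{f_K}(n)|^2=1$ and
$\E\|f_K'\|_2^2=\beta^2\sum_{k\le K}k\le K^2$. Jensen's inequality gives
\[
\E\|u_K\|_{H^s}^2\le K^{-2s}\big(1+\E\|f_K'\|_2^2\big)^s\le2.
\]
By Fatou's lemma, $(u_K)$ almost surely has a subsequence that is bounded in
$H^s$. As $\|u_K\|_2=K^{-s}\to0$, this subsequence tends weakly to $0$ in $H^s$.
If $M$ were in $H^{-s}$, then $\langle M,u_K\rangle$ would tend to $0$ along it,
contradicting \eqref{eq:test}. This proves Corollary \ref{cor:sob}.

Finally, a bound $|c_n|^2=O(|n|^{-t})$ with $t>1-\beta^2$ would imply
$M\in H^{-\beta^2/2}$. Hence $\dimF(M)\le1-\beta^2$ almost surely, and Theorem
\ref{thm:main} is proved.\qed

\section{Robustness under perturbations of the covariance}\label{sec:robust}

As in \cite[Section 3]{BRV}, we write $M^g$ as a regular function times $M$. The
difference lies in the coupling of the two fields. The spectral splitting of
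\cite{JSW19} used there is replaced by a comparison of square roots, which needs
less regularity and makes no distinction between stationary and general $g$.

\subsection{Sobolev preliminaries}
Let $\sigma=1/2+\delta$. We use the following classical facts, see \cite{ST}. The
space $H^\sigma(\T)$ is a Banach algebra, so the exponential is continuous on it.
The product extends by duality to a continuous map
$H^\sigma\times H^{-\sigma}\to H^{-\sigma}$, with
$\widehat{\Phi u}=\widehat\Phi*\widehat u$. Restriction to the diagonal is bounded
from $H^{1+\delta}(\T^2)$ to $H^\sigma(\T)$.

\subsection{Coupling and factorization}

\begin{lem}[Factorization]\label{lem:factor}
The fields $X$ and $X^g$ can be coupled so that $Y\de X^g-X$ lies almost surely in
$H^\sigma(\T)$. In this coupling, almost surely,
\[
M^g=\Phi M,\qquad\text{where }
\Phi\de\exp\Big(\ii\beta Y+\frac{\beta^2}{2}g_\Delta\Big),
\]
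and both $\Phi$ and $1/\Phi$ lie in $H^\sigma(\T)$.
\end{lem}

\begin{proof}
Let $S$ and $S_g$ be the nonnegative square roots of the covariance operators of
$X$ and $X^g$ on $L^2(\T)$. We use the standard coupling through one real white
noise $\eta$, namely $\langle X,f\rangle=\eta(Sf)$ and
$\langle X^g,f\rangle=\eta(S_gf)$. The operator $G=S_g^2-S^2$ has kernel $g$. For
$k\neq0$ we have $Se_k=\mu_ke_k$ with $\mu_k=(2|k|)^{-1/2}$, and so
\[
(S_g+\mu_k)(S_g-S)e_k=(S_g^2-\mu_k^2)e_k=Ge_k.
\]
Since $S_g\ge0$, the inverse of $S_g+\mu_k$ has norm at most $1/\mu_k$. Thus
\[
\E|\widehat Y(-k)|^2=\|(S_g-S)e_k\|_2^2\le2|k|\,\|Ge_k\|_2^2
=2|k|\sum_{l\in\Z}|\widehat g(l,-k)|^2.
\]
Multiplying by $(1+k^2)^\sigma$ and summing gives
$\E\|Y\|_{H^\sigma}^2\le\|S_ge_0\|_2^2+2\|g\|_{H^{1+\delta}(\T^2)}^2<\infty$.

The mollified exponential of $X^g$ is exactly
\[
\exp\Big(\ii\beta\,\varphi_\ep*Y+\frac{\beta^2}{2}(g^\ep)_\Delta\Big)M^\ep,\qquad
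g^\ep\de(\varphi_\ep\otimes\varphi_\ep)*g.
\]
The exponent converges almost surely in $H^\sigma$ to
$\ii\beta Y+\beta^2g_\Delta/2$, and $M^\ep\to M$ in probability in $H^{-\sigma}$.
The lemma follows from the continuity of the exponential and of the product.
\end{proof}

\subsection{Proof of Theorem \ref{thm:robust}}
Let $\Psi\in H^\sigma$ and suppose that $\widehat u(n)=O(|n|^{-a})$ with
$a\in(0,1/2)$. In $\widehat{\Psi u}(n)=\sum_j\widehat\Psi(n-j)\widehat u(j)$, the
terms with $|j|\ge|n|/2$ contribute $O(|n|^{-a})$, because
$\widehat\Psi\in\ell^1$. By Cauchy--Schwarz, the others contribute at most
\[
\Big(\sum_{|k|\ge|n|/2}|\widehat\Psi(k)|^2\Big)^{1/2}
\Big(\sum_{|j|<|n|/2}|\widehat u(j)|^2\Big)^{1/2}
=O\big(|n|^{-1/2}\,|n|^{1/2-a}\big).
\]
So $\widehat{\Psi u}(n)=O(|n|^{-a})$. Taking $\Psi=\Phi$ and then $\Psi=1/\Phi$, we
see that $M$ and $M^g$ have the same decay exponents in $(0,1/2)$. As
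$0<\alpha<1/2$, Theorem \ref{thm:main} gives $\dimF(M^g)=2\alpha$.\qed

\section{Convergence of the rescaled coefficients}\label{sec:clt}

Fix a trigonometric polynomial $\phi$ with $\|\phi\|_2=1$. By the Cram\'er--Wold
device, Theorem \ref{thm:clt} follows if we show that
\begin{equation}\label{eq:goal}
V_n\de n^\alpha\langle M,\phi e_{-n}\rangle\longrightarrow\NC(0,\kappa)
\quad\text{in law as }n\to\infty.
\end{equation}
Fix also an integer $\Lambda\ge1$, and set
\[
K\de\Lambda n,\qquad Z_n\de n^\alpha\langle M_K,\phi e_{-n}\rangle,\qquad
w\de\phi\,e^{\ii\beta X_K}.
\]
Lemma \ref{lem:high} gives $\|V_n-Z_n\|_{L^2}\le C\Lambda^{-\alpha}$. We study
$Z_n$ by Gaussian integration by parts, in the spirit of Stein's method \cite{NP}.

\subsection{Integration by parts}

\begin{lem}\label{lem:ibp}
For every polynomial $F$ in $z$ and $\bar z$,
\begin{equation}\label{eq:stein}
\E[Z_nF(Z_n)]=\E[T_n\,\partial_{\bar z}F(Z_n)]+\E[R_nF(Z_n)],
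\end{equation}
where $R_n\de-\ii n^{\alpha-1}\langle M_K,\phi'e_{-n}\rangle$ and
\[
T_n\de\frac{\beta^2m_K^2}{2n^{\beta^2}}
\sum_{k=1}^K\big(|\widehat w(n-k)|^2-|\widehat w(n+k)|^2\big).
\]
Moreover, $|T_n|\le2\Lambda$ and $|R_n|\le2\|\phi'\|_2\sqrt{\Lambda/n}$.
\end{lem}

\begin{proof}
Let $f=n^\alpha\phi e_{-n}$ and $u=fM_K$, so that $Z_n=\int u$. Integrating by
parts on $\T$,
\[
-\ii n(Z_n-R_n)=\langle M_K,f'\rangle=-\ii\beta\int X_K'(x)u(x)\,dx.
\]
By Gaussian integration by parts, $\E[X_K'(x)\,u(x)F(Z_n)]$ is the expected
derivative of $u(x)F(Z_n)$ when $X_K$ is moved in the direction
$y\mapsto\E[X_K'(x)X_K(y)]=Q_K'(x-y)$. The derivative of $u(x)$ vanishes, since
$Q_K'(0)=0$. Hence
\begin{align*}
n\,\E[(Z_n-R_n)F(Z_n)]
&=\ii\beta^2\,\E\Big[\partial_zF(Z_n)\iint Q_K'(x-y)u(x)u(y)\,dx\,dy\Big]\\
&\quad-\ii\beta^2\,\E\Big[\partial_{\bar z}F(Z_n)
\iint Q_K'(x-y)u(x)\overline{u(y)}\,dx\,dy\Big].
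\end{align*}
The first double integral is zero because $Q_K'$ is odd. Since
$Q_K'=\frac\ii2\sum_{k=1}^K(e_k-e_{-k})$, the second equals
$\frac\ii2\sum_{k=1}^K(|\widehat u(-k)|^2-|\widehat u(k)|^2)$. Substituting
$\widehat u(k)=n^\alpha m_K\widehat w(n+k)$ gives \eqref{eq:stein}. The two bounds
follow from \eqref{eq:mod} and $\sum_j|\widehat w(j)|^2=1$.
\end{proof}

\begin{rem}
For $\phi=1$ and $\Lambda=1$, the choice $F=z^{N-1}\bar z^N$ gives
$\E|Z_n|^{2N}\le2^NN!$ by induction. With Lemma \ref{lem:high}, this yields
$\|c_n\|_{L^p}\le C\sqrt p\,n^{-\alpha}$ for all $p\ge2$. Taking $p=2\log n$ and
applying Borel--Cantelli, we find $c_n=O(n^{-\alpha}\sqrt{\log n})$ almost surely.
\end{rem}

\subsection{Asymptotics of $T_n$}

\begin{lem}\label{lem:T}
As $n\to\infty$, $T_n$ converges in probability to a constant $v_\Lambda$.
\end{lem}

\begin{proof}
Consider the random probability measure
$\nu_K=\sum_j|\widehat w(j)|^2\delta_{j/K}$ on $\R$. For fixed $t\in\R$, its
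characteristic function is
\[
\chi_K(t)=\int w(\theta+t/K)\overline{w(\theta)}\,d\theta
=\int|\phi|^2e^{\ii\beta D}+O(1/K),\qquad D\de X_K(\cdot+t/K)-X_K.
\]
The Gaussian field $D$ is stationary, with covariance
\[
\rho(\theta)=2\sum_{k=1}^K\frac{1-\cos(kt/K)}{k}\cos k\theta,
\qquad\text{so that }\|\rho\|_2^2\le t^4/K.
\]
The covariance of $e^{\ii\beta D(x)}$ and $e^{\ii\beta D(y)}$ is
$e^{-\beta^2\rho(0)}(e^{\beta^2\rho(x-y)}-1)$, which is at most $|\rho(x-y)|$ in
absolute value. So the variance of $\chi_K(t)$ tends to $0$. Its mean is
$e^{-\beta^2\rho(0)/2}+o(1)$, and $\rho(0)$ is a Riemann sum. Thus
\[
\chi_K(t)\longrightarrow\chi(t)\de
\exp\Big(-\beta^2\int_0^1\frac{1-\cos tx}{x}\,dx\Big)\quad\text{in }L^2.
\]
By L\'evy's theorem applied to $\E\nu_K$, the continuous function $\chi$ is the
characteristic function of a probability measure $\nu$. This measure has no atoms,
as $\chi$ vanishes at infinity. Fourier inversion gives
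$\int\psi\,d\nu_K\to\int\psi\,d\nu$ in probability for $\psi\in C_c^\infty(\R)$.
Approximating indicators from above and below, we get $\nu_K(I)\to\nu(I)$ in
probability for every bounded interval $I$. Finally, with $a=1/\Lambda$,
\[
T_n=\frac{\beta^2}{2}\Lambda^{\beta^2}e^{\beta^2(h_K-\log K)}
\Big(\nu_K\big([a-1,a)\big)-\nu_K\big((a,a+1]\big)\Big),
\]
and $h_K-\log K$ converges.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}
Taking $F=z^{N-1}\bar z^N$ in \eqref{eq:stein} and using H\"older's inequality, we
see that $x=\|Z_n\|_{L^{2N}}$ satisfies $x^2\le2\Lambda N+2\|\phi'\|_2\sqrt\Lambda\,x$.
So every moment of $Z_n$ is bounded in $n$. Taking $F=z^a\bar z^b$ and using Lemma
\ref{lem:T} now gives
\[
\E\big[Z_n^{a+1}\overline{Z_n}^{\,b}\big]
=b\,v_\Lambda\,\E\big[Z_n^a\overline{Z_n}^{\,b-1}\big]+o(1),
\]
where the first term on the right is absent if $b=0$. By induction and
conjugation, $\E[Z_n^a\overline{Z_n}^{\,b}]$ tends to $a!\,v_\Lambda^a$ if $a=b$
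and to $0$ otherwise. Hence $Z_n\to\NC(0,v_\Lambda)$ in law, and
$\E|Z_n|^2\to v_\Lambda$.

It remains to let $\Lambda\to\infty$. The two-point function of $M$ is
$\E[M(x)\overline{M(y)}]=|e^{\ii x}-e^{\ii y}|^{-\beta^2}$. So the $c_n$ are
orthogonal, and a classical beta integral gives
\begin{equation}\label{eq:var}
\E|c_n|^2=\int\frac{e^{-\ii n\theta}}{|1-e^{\ii\theta}|^{\beta^2}}\,d\theta
=\kappa\,\frac{\Gamma(|n|+\beta^2/2)}{\Gamma(|n|+1-\beta^2/2)}
\sim\kappa\,|n|^{-2\alpha}.
\end{equation}
Thus $\E|V_n|^2\to\kappa$. The bound $\|V_n-Z_n\|_{L^2}\le C\Lambda^{-\alpha}$,
which is uniform in $n$, shows first that $v_\Lambda\to\kappa$ as
$\Lambda\to\infty$, and then that \eqref{eq:goal} holds.\qed

\section{The white noise limit}\label{sec:noise}

We prove Theorem \ref{thm:noise}. Let $W_n\de n^\alpha e_nM$, so that
$\widehat{W_n}(j)=n^\alpha c_{j-n}$.

\subsection*{The case $g=0$.}
The law of $X$ is invariant under $\theta\mapsto-\theta$. Theorem \ref{thm:clt}
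therefore shows that any finite family of Fourier coefficients of $W_n$ converges
in law to the corresponding family for $W$. For tightness, let $s<s'<-1/2$. By
\eqref{eq:var},
\[
\E\|W_n\|_{H^{s'}}^2\le Cn^{2\alpha}\sum_{j\in\Z}(1+j^2)^{s'}(1+|j-n|)^{-2\alpha}.
\]
The terms with $|j-n|\ge n/2$ contribute $O(1)$, and the others contribute
$O(n^{1+2s'})$. Since $H^{s'}$ embeds compactly in $H^s$, we conclude that
$W_n\to W$ in law in $H^s$.

\subsection*{General $g$.}
Decrease $\delta$ so that $\sigma=1/2+\delta\le-s$, and use the coupling of Lemma
\ref{lem:factor}. For deterministic $\Psi\in H^\sigma$ and any test function
$\phi$, the variable $\langle\Psi W,\phi\rangle$ has law
$\NC(0,\kappa\|\Psi\phi\|_2^2)$. So the law of $\Psi W$ depends only on $|\Psi|$.

Let $h$ be a real trigonometric polynomial with mean zero, and let $\mathcal E_h$
be the Cameron--Martin density of $X+h$ with respect to $X$. Shifting $X$ by $h$
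multiplies $M$ by $e^{\ii\beta h}$. For $F$ bounded and continuous on
$H^{-\sigma}$, it follows that
\[
\E[\mathcal E_hF(W_n)]=\E F(e^{\ii\beta h}W_n)\longrightarrow
\E F(e^{\ii\beta h}W)=\E F(W).
\]
The $\mathcal E_h$ have mean one and span a dense subspace of the integrable
functions of $X$. As $W_n$ is a function of $X$, we get
$\E[HF(W_n)]\to\E[H]\,\E F(W)$ for every integrable random variable $H$. Hence
$(\Phi,W_n)\to(\Phi,W)$ in law in $H^\sigma\times H^{-\sigma}$, with $W$
independent of $\Phi$. By continuity of the product,
$n^\alpha e_nM^g=\Phi W_n\to\Phi W$ in law in $H^{-\sigma}$, and so in $H^s$.
Conditionally on $\Phi$, the limit has the law of
$|\Phi|W=e^{\beta^2g_\Delta/2}\,W$.\qed

\end{document}
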